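\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rows}{\mathcal{N}}
\newcommand{\Cols}{\mathcal{M}}

\begin{document}

\title{Empty Squares in Arbitrary Orientation:\\ Below the Quadratic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bae and Yoon proved that $n$ points in general position in the plane admit $O(n^2)$ empty squares with four contact pairs, and used this to find a largest empty square in arbitrary orientation in $O(n^2\log n)$ time. We improve both results. First, the number of these squares is $O(\min\{n,\Delta\}^2)$, where $\Delta$ is the spread of the points, and this is tight over the whole range of $\Delta$. In particular, the $L_\infty$ Voronoi diagram of a dense point set changes only $O(n)$ times while the axes rotate. Second, a largest empty square can be computed in $O(n\log^3 n)$ deterministic time, whatever the spread. This holds for both versions of the problem considered by Bae and Yoon. We group the quadratically many candidates into matrices of near-linear total side length, and show that these split into inverse Monge matrices once dominated rows and columns are removed.
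\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the following question:
\begin{quote}\itshape
When does a set $P$ of $n$ points in the plane have quadratically many empty squares with four contacts, and must one look at all of them to find a largest empty square?
\end{quote}
Bae and Yoon~\cite{BY} proved that the number $s_4(P)$ of empty squares with four contact pairs lies between $\Omega(n)$ and $O(n^2)$, and that neither bound can be improved as a function of $n$ alone. By enumerating these squares, they found a largest empty square in $O(n^2\log n)$ time. We obtain two improvements.
\begin{enumerate}[(1)]
\item If $P$ has \emph{spread} $\Delta$, the ratio of its largest to its smallest distance, then $s_4(P)=O(\min\{n,\Delta\}^2)$. The spread is always $\Omega(\sqrt n)$, and the bound is tight from that order upwards (Theorem~\ref{thm:count}).
\item A \emph{largest empty square} in arbitrary orientation can be computed in $O(n\log^3 n)$ worst-case time, with no assumption on the spread (Theorem~\ref{thm:les}).
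\end{enumerate}
The first result follows from the Bae--Yoon bound by a short packing argument. Most of the paper is devoted to the second. For a fixed side length, we reduce the problem to $O(n)$ simple tests and a search among squares that touch two points near one corner and two near the opposite corner. There can be $\Theta(n^2)$ such squares, but their sizes have enough Monge structure to be searched in near-linear time. We do not know whether $O(n\log n)$ time is possible, and we do not improve the bound of~\cite{BY} for square annuli.

\paragraph*{Related work.}
Bae~\cite{Bae} solved the largest empty square problem in $O(n^3)$ time, and the $O(n^2\log n)$ bound of~\cite{BY} is the best published one that we know of. A largest similar copy of a convex $k$-gon among polygonal obstacles was studied by Chew and Kedem~\cite{CK} and, using parametric search, by Sharir and Toledo~\cite{ST}. Eom, Lee, and Ahn~\cite{ELA} achieved $O(k^2n^2\lambda_4(k)\log n)$ time, which is again $O(n^2\log n)$ for a square. Chan and Hair~\cite{CH} obtained $O(n^{1+\eps})$ time for fixed $k$ inside a \emph{convex} container, a setting that does not include point obstacles. For nonconvex shapes of constant size, K\"unnemann and Nusser~\cite{KN} showed that placement in a polygon is 3SUM-hard.

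Bounding a Voronoi structure in terms of the spread follows Erickson's work on Delaunay triangulations~\cite{Eri}. Matrix searching~\cite{SMAWK} between two opposite staircases was used for axis-parallel empty rectangles by Aggarwal and Suri~\cite{AS}. In our setting the orientation changes from one matrix entry to the next. We also use rotating staircases~\cite{Avis,DB}, hereditary segment trees~\cite{CEGS}, and parametric search~\cite{Meg,Cole}.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:count} proves the combinatorial bound. Section~\ref{sec:stairs} treats squares between two staircases. Section~\ref{sec:les} gives the algorithm.

\section{Preliminaries}\label{sec:pre}

We use the terminology of~\cite{BY}. A square is \emph{empty} if its interior avoids $P$. A \emph{contact pair} consists of a point of $P$ and a closed side containing it; such a side is \emph{pinned}. As in~\cite{BY}, we assume throughout that $P$ is in \emph{general position}: no square has five or more contact pairs. A \emph{$4$-square} is an empty square of positive size with four contact pairs. It is a \emph{$(4,k)$-square} if these involve $k$ points. Their numbers are $s_4(P)$ and $s_{4,k}(P)$.

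\begin{theorem}[Bae and Yoon~\cite{BY}]\label{thm:BY}
Every $4$-square has two opposite pinned sides, and $s_4(P)=O(n^2)$. While the axes rotate by $\pi/2$, the $L_\infty$ Voronoi diagram of $P$ undergoes $\Theta(s_4(P))$ combinatorial changes. It can be maintained, and all $4$-squares reported, in $O(s_4(P)\log n)$ time.
\end{theorem}

We work on a real RAM that solves algebraic problems of constant size in constant time. The \emph{frame} $\theta$ is the coordinate system rotated by $\theta$. The coordinates of a point or vector $p$ in this frame are $x_\theta(p)$ and $y_\theta(p)$, and we omit $\theta$ when it is understood. Words such as ``top'' and ``left'' refer to the current frame. Note that
\[ \frac{d}{d\theta}\,x(p)=y(p),\qquad \frac{d}{d\theta}\,y(p)=-x(p). \]

Let $N\subseteq P$, and let $J$ be an interval of angles of length less than $\pi/2$. A point $p\in N$ is \emph{minimal} at $\theta$ if no other $q\in N$ has $x(q)\le x(p)$ and $y(q)\le y(p)$. The minimal points, from left to right, form the \emph{staircase} of $N$. A \emph{notch} $\nu$ is a pair $(t,r)$ together with a maximal interval $L_\nu\subseteq J$ on which $r$ follows $t$ on the staircase. It is \emph{alive} at the angles in $L_\nu$. At such an angle $x(t)<x(r)$, $y(t)>y(r)$, and the quadrant $\{x<x(r),\,y<y(t)\}$ avoids $N$. The corner of this quadrant is the \emph{apex} of $\nu$. Along the notches alive at one angle, $x(r)-y(t)$ strictly increases.

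\begin{lemma}\label{lem:stairs}
A set $N$ of $m$ points has $O(m)$ notches. In $O(m\log m)$ time one can compute them, together with a structure for binary search on the staircase at any $\theta\in J$.
\end{lemma}
\begin{proof}
Each other point prevents $p$ from being minimal on an arc of angles of length $\pi/2$. Hence $p$ is minimal on a subinterval of $J$. All these intervals can be computed in $O(m\log m)$ time~\cite{Avis,DB}; see also~\cite[Section~2.1]{AOSU}. Two points cannot change order while both are minimal, and each insertion or deletion creates at most two notches. We sweep $J$ with a persistent search tree~\cite{SaT}.
\end{proof}

Staircases facing the other three directions are obtained by reflection.

\section{Number of $4$-Squares and the Spread}\label{sec:count}

In this section we determine the maximum number of $4$-squares as a function of both $n$ and $\Delta$.

\begin{theorem}\label{thm:count}
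A set of $n$ points in general position with spread at most $\Delta$ has $O(\min\{n,\Delta\}^2)$ $4$-squares. There is a constant $c_0$ such that this is asymptotically tight for all $\Delta\ge c_0\sqrt n$, even if only $(4,k)$-squares are counted, for any one $k\in\{2,3,4\}$.
\end{theorem}

\subsection{Upper bound}

Scale $P$ so that its smallest distance is $1$. A $4$-square has two opposite pinned sides, so its side length $a$ lies in $[1/\sqrt2,\Delta]$. Let $h$ be the power of two with $8h\le a<16h$. \emph{Assign} the square to the cell containing its center in the grid of side $h$. Call a cell \emph{used} if some square is assigned to it. Let $c$ be a used cell with side $h_c$ and center $o$. Every square assigned to $c$ contains the disk of radius $3h_c$ about $o$ in its interior, and lies in the disk of radius $13h_c$ about $o$.

\begin{lemma}\label{lem:cell}
The number of squares assigned to $c$ is $O(h_c^2)$.
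\end{lemma}
\begin{proof}
Let $P_c$ be the set of points of $P$ on the boundaries of these squares. Take distinct $p,q\in P_c$ with $|oq|\le|op|$ and $\angle poq<\pi/2$. Let $o'$ be the point with $oo'\perp op$ and $|oo'|=3h_c$ on the same side of $op$ as $q$. Apart from $p$, the triangle $poo'$ lies in the interior of an empty square, so it does not contain $q$. Hence $\angle opq\ge\arctan(3/13)$. Also $\angle opq<\pi/2$, as $|oq|\le|op|$. By the law of sines,
\[ \sin\angle poq=\frac{|pq|}{|oq|}\sin\angle opq=\Omega(1/h_c). \]
Since $h_c\ge1/16$, we get $|P_c|=O(h_c)$. Every square assigned to $c$ is a $4$-square among $P_c$, so Theorem~\ref{thm:BY} gives the claim.
\end{proof}

Each point of a used cell $c$ is at distance between $2h_c$ and $14h_c$ from $P$. Thus no point of the plane is interior to more than three used cells, and all used cells lie in a disk of radius $3\Delta$. Comparing areas gives $\sum_c h_c^2=O(\Delta^2)$. By Lemma~\ref{lem:cell}, $s_4(P)=O(\Delta^2)$. Together with Theorem~\ref{thm:BY}, this proves the upper bound.

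\subsection{Lower bound}

We adapt the two-cluster example of~\cite{BY}. Let $m=\lfloor c_1\min\{n,\Delta\}\rfloor$ for a small constant $c_1>0$, and let $h=1/(100m)$. Take the points $p_i=(\frac12+ih,\frac12-ih)$ and $-p_i$ for $0\le i\le m$. Place the remaining points in a grid of spacing $h$ and diameter $O(h\sqrt n)$ at distance $2$ from the origin. The spread is $O(m+\sqrt n)$, which is less than $\Delta$ for suitable $c_0$ and $c_1$.

For $0\le i,j<m$, $i'\in\{i,i+1\}$, and $j'\in\{j,j+1\}$, put $t=p_i$, $r=p_{i'}$, $b=-p_j$, and $l=-p_{j'}$. The function $x(r-l)-y(t-b)$ differs from $2\sin\theta$ by less than $0.06$, so it vanishes at some $|\theta|<0.1$. In that frame there is a square with $t,r,b,l$ on its top, right, bottom, and left sides. Both clusters still descend from left to right, so all other points are strictly outside this square. We obtain at least $m^2$ $(4,k)$-squares for each $k\in\{2,3,4\}$. The argument survives a small perturbation into general position. This completes the proof of Theorem~\ref{thm:count}.

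\begin{corollary}
The $L_\infty$ Voronoi diagram of $P$ can be maintained under rotation in time $O(\min\{n,\Delta\}^2\log n)$. If $P$ is dense, that is, $\Delta=O(\sqrt n)$, then it changes only $O(n)$ times.
\end{corollary}

\section{Squares Between Two Staircases}\label{sec:stairs}

Fix a sufficiently small constant $\kappa>0$, and let $J=[-\eps,\eps]$ with $\eps=\kappa/100$. In geometric estimates, the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute; they depend neither on $\kappa$ nor on the constant $\eta$ introduced below.

Let $A,Z\subseteq P$ be such that both $A$ and $-Z$ lie in the box $[\frac12-\kappa,\frac12+\kappa]^2$. A \emph{row} is a notch $\nu=(t,r)$ of $A$. A \emph{column} is a notch $\mu=(-b,-l)$ of $-Z$. We regard both as elements of the convex set $X\subset\mathbb R^4$ of all pairs of points in the box. Our goal is to find the largest square with $t,r,b,l$ on its top, right, bottom, and left sides, subject to both notches being alive.

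\subsection{The size function}

For any $(\nu,\mu)\in X\times X$, put $T=t-b$ and $R=r-l$. Both vectors are $(1,1)+O(\kappa)$. The function $x(R)-y(T)$ of the angle has derivative $W=x(T)+y(R)$. It is increasing on $[-0.1,0.1]$ and has a unique zero $\theta(\nu,\mu)=O(\kappa)$ there. In that frame, define
\[ F(\nu,\mu)=x(R)=y(T),\qquad \lambda=y(R)/W. \]
Thus $F$ is the side length of the square, $W=2+O(\kappa)$, and $\lambda=\frac12+O(\kappa)$. All of this is symmetric in $\nu$ and $\mu$.

Suppose that $\nu$ moves with constant velocity $(\dot t,\dot r)$. In the current frame $\theta(\nu,\mu)$, put
\[ \alpha=x(\dot r)-y(\dot t),\qquad \beta=\lambda\,x(\dot t)-(1-\lambda)\,y(\dot r). \]
Define $\tilde\alpha,\tilde\beta$ in the same way for an independent motion of $\mu$. Dots and primes denote derivatives along the two motions.

\begin{lemma}\label{lem:deriv}
We have $\dot\theta=-\alpha/W$, $\ \dot F=(1-\lambda)\,x(\dot r)+\lambda\,y(\dot t)$, and
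\begin{equation}\label{eq:mixed}
 W\,(\dot F)'=\alpha\tilde\beta+\tilde\alpha\beta-\frac FW\,\alpha\tilde\alpha .
\end{equation}
If $\theta$ is larger at the start of the motion of $\nu$ than at its end, then $\alpha>0$ throughout.
\end{lemma}
\begin{proof}
Differentiating $x(R)=y(T)$ gives $\alpha+W\dot\theta=0$. Then $\dot F=y(\dot t)-x(T)\dot\theta=y(\dot t)+(1-\lambda)\alpha$, which is the second formula. Differentiating again gives $(\dot F)'=-\lambda'\alpha-\theta'\beta$. Here $\theta'=-\tilde\alpha/W$ and
\[ W\lambda'=(1-\lambda)\,(y(R))'-\lambda\,(x(T))'=-\tilde\beta-F\theta', \]
so \eqref{eq:mixed} follows. Finally, suppose that $\alpha=0$ at a moment when $\theta=\phi$. Then $x_\phi(R)-y_\phi(T)$, an affine function of time, has zero value and zero slope. So $\theta=\phi$ during the entire motion. This proves the last claim.
\end{proof}

\subsection{Blocks}

A \emph{block} is a set $\Rows$ of rows and a set $\Cols$ of columns, both nonempty, such that $\theta(\nu,\mu)\in L_\nu\cap L_\mu$ for all $\nu\in\Rows$ and $\mu\in\Cols$. For distinct $\nu,\nu'\in\Rows$, let
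\[ \Lambda(\nu,\nu')=\{\mu\in X : \theta(\nu,\mu)\in L_\nu,\ \theta(\nu',\mu)\in L_{\nu'}\}\supseteq\Cols . \]
This set is convex, because $\theta(\nu,\mu)\le\phi$ is a linear condition on $\mu$. On this set $\theta(\nu,\mu)\ne\theta(\nu',\mu)$, because notches alive at the same angle have different values of $x(r)-y(t)$. So the relation $\theta(\nu,\mu)>\theta(\nu',\mu)$ does not depend on $\mu\in\Lambda(\nu,\nu')$. We denote it by $\nu\prec\nu'$, and order the columns likewise. A block is \emph{sorted} if it is given in these orders.

\begin{lemma}\label{lem:prune}
Let $(\Rows,\Cols)$ be a sorted block. Let $X',X''\subseteq X$ be convex sets of constant complexity with $\Rows\subseteq X'$ and $\Cols\subseteq X''$. Suppose that $\theta=\theta_0+O(\delta)$ and $\lambda=\frac12+O(\delta)$ on $X'\times X''$. Write $\xi=x_{\theta_0}$ and $\zeta=-y_{\theta_0}$. In $O(|\Rows|)$ time one can delete rows, without changing the maximum of $F$ on the block, so that the remaining rows $(t_1,r_1)\prec(t_2,r_2)\prec\cdots$ satisfy the following.
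\begin{enumerate}[(i)]
\item Every edge vector $e$ of the path $t_1r_1t_2r_2\cdots$ has $\xi(e),\zeta(e)\ge-O(\delta)|e|$.
\item $\xi(r_{i+1}-r_i)=\zeta(t_{i+1}-t_i)+O(\delta)\,(|r_{i+1}-r_i|+|t_{i+1}-t_i|)$.
\end{enumerate}
The same holds for columns.
\end{lemma}
\begin{proof}
Call two rows $\nu,\nu'$ \emph{tied} if $F(\nu,\mu)=F(\nu',\mu)$ for some $\mu\in\Lambda(\nu,\nu')\cap X''$. This can be tested in constant time. If they are not tied, then by connectedness one of them is smaller than the other in every column, and may be deleted. A scan with a stack leaves a list in which consecutive rows are tied.

Let $\nu=(t,r)\prec\nu'=(t',r')$ be tied at $\mu$. Put $\phi=\theta(\nu,\mu)$, $\phi'=\theta(\nu',\mu)$, and $\gamma=\phi-\phi'>0$. Move from $\nu$ to $\nu'$ in unit time, so that $\theta$ decreases from $\phi$ to $\phi'$. By Rolle's theorem $\dot F=0$ at some moment. At that moment, Lemma~\ref{lem:deriv} gives
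\[ x(r'-r)=\lambda\alpha,\qquad y(t-t')=(1-\lambda)\alpha . \]
This implies (ii).

The vectors $r'-r$ and $t-t'$ have length $O(\kappa)$. So the two left-hand sides, and their sum $\alpha$, vary by $O(\kappa\gamma)$ over the frames in $[\phi',\phi]$. Since $\gamma$ is the integral of $\alpha/W$, we have $\alpha=(2+O(\kappa))\gamma$. Therefore $x(r')>x(r)$ and $y(t')<y(t)$ in all these frames. At $\phi'$ the quadrant of $\nu'$ avoids $r$, so $y(t'-r)\le0$. At $\phi$ the quadrant of $\nu$ avoids $t'$, so $x(t'-r)\ge0$. Both angles are $\theta_0+O(\delta)$, which proves (i) for the edge $t'-r$. For an edge $r_i-t_i$, (i) holds because the notch is alive at an angle $\theta_0+O(\delta)$.
\end{proof}

The next lemma is the core of the algorithm. By \eqref{eq:mixed}, a Monge inequality requires $\beta/\alpha+\tilde\beta/\tilde\alpha>F/W\approx\frac12$. Pruning only ensures that each ratio is at least about $\frac14$, which leaves no room for error terms. The missing room comes from the fact that the notches on one side stay alive for a comparatively long time.

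\begin{lemma}\label{lem:block}
The maximum of $F$ on a sorted block can be found in $O(|\Rows|+|\Cols|)$ time.
\end{lemma}
\begin{proof}
First prune rows and columns by Lemma~\ref{lem:prune}, with $X'=X''=X$, $\theta_0=0$, and $\delta=\kappa$. Every edge $e$ of the two resulting paths satisfies
\begin{equation}\label{eq:mono}
 x(e)-y(e)\ge|e|/2
\end{equation}
in every frame $\theta=O(\kappa)$. If at most two rows or at most two columns remain, evaluate all entries. Otherwise let $\nu_1,\dots,\nu_k$ be the rows, and let $D>0$ be the length of their path from $r_1$ to $t_k$. By symmetry, assume that the corresponding length for the columns is at most $D$.

\emph{Columns live long.} Fix a column $\mu$, let $\gamma=\theta(\nu_1,\mu)-\theta(\nu_k,\mu)$, and move from $\nu_1$ to $\nu_k$ in unit time. These two rows are alive at the first and the last angle, respectively. Hence
\[ \alpha=(x-y)(t_k-r_1)+x(r_k-t_k)+y(t_1-r_1)\ge D/2-O(\kappa\gamma) \]
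throughout. Integrating $\alpha/W$ gives $\gamma\ge D/5$. Thus $\mu$ is alive on the interval $I_\mu=[\theta(\nu_k,\mu),\theta(\nu_1,\mu)]$ of length at least $D/5$.

\emph{Groups.} Let $\delta=\eta D$ for a sufficiently small constant $\eta>0$. Set aside the first and last rows and columns. Cut the rest of each path into $O(1/\eta)$ pieces of length at most $\delta$, and set aside the notches that are cut. We evaluate these $O(1/\eta)$ rows and columns directly. The other notches form one group for each piece. It suffices to treat one group of rows and one group of columns in linear time.

Let $X'$ consist of the elements of $X$ whose two points are within $\delta$ of a fixed point of the row group. Define $X''$ likewise for the column group. On $X'\times X''$, both $T$ and $R$ are within $2\delta$ of one fixed vector. So $\theta$ varies by $O(\delta)$ there, and
\[ \lambda=\tfrac12+O(\delta),\qquad F/W=\tfrac12+O(\delta). \]
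The endpoints of $I_\mu$ vary by $O(\delta)$ over the column group. Hence these intervals have an intersection $I$ of length at least $D/6$. Since $\theta(\nu,\mu)\in I_\mu$ for each row $\nu$, there is $\theta_0\in I$ with $\theta=\theta_0+O(\delta)$ on $X'\times X''$. Prune both groups by Lemma~\ref{lem:prune} with these parameters.

\emph{Four consecutive notches.} Consider four consecutive survivors in either group. Let $e_1,\dots,e_7$ be the edges of their path and $\ell$ its length, and put $\xi_i=\xi(e_i)$, $\zeta_i=\zeta(e_i)$. By Lemma~\ref{lem:prune}(ii),
\begin{equation}\label{eq:ties}
 \xi_2+\xi_3=\zeta_1+\zeta_2+O(\delta\ell),\qquad \xi_6+\xi_7=\zeta_5+\zeta_6+O(\delta\ell).
\end{equation}
Move from the first of the four notches to the last, so that $\dot t=e_1+\dots+e_6$ and $\dot r=e_2+\dots+e_7$. Everywhere on $X'\times X''$,
\[ \alpha=\sum_{i=2}^7\xi_i+\sum_{i=1}^6\zeta_i+O(\delta\ell),\qquad
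 2\beta=\sum_{i=1}^6\xi_i+\sum_{i=2}^7\zeta_i+O(\delta\ell). \]
Eliminating $\zeta_1$ and $\xi_7$ by \eqref{eq:ties}, we obtain
\begin{equation}\label{eq:g}
 4\beta-\alpha=g+O(\delta\ell),\qquad
 g=2\xi_1+2\zeta_2+\zeta_3+\zeta_4+\xi_4+\xi_5+2\xi_6+2\zeta_7 .
\end{equation}

Now perform one such motion among the rows and one among the columns. By Lemma~\ref{lem:deriv} and the convexity of the sets $\Lambda$, we have $\alpha,\tilde\alpha>0$ on the whole product of the two segments.

For the rows, Lemma~\ref{lem:prune}(i) gives $g\ge-O(\delta\ell)$ and $\alpha+2\beta\ge\ell/3$. So $4\beta-\alpha\ge-O(\delta)(\alpha+2\beta)$, that is,
\begin{equation}\label{eq:row}
 \beta/\alpha\ge\tfrac14-O(\delta).
\end{equation}

The columns are all alive throughout $I$, and by \eqref{eq:mono} they appear on the staircase in the order $\prec$. So their edges satisfy $x(e_i)\ge0\ge y(e_i)$ in every frame of $I$. In particular $\xi_i,\zeta_i\ge0$. One of the angles $\theta_0\pm D/12$ lies in $I$.
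\begin{itemize}
\item If $\theta_0+D/12\in I$, then $\xi_i\ge\zeta_iD/12$ for all $i$. For every $i$, at least one of $\xi_i,\zeta_i$ occurs in $g$, so $\sum_i\zeta_i\le12g/D$. Moreover $\xi_1+\xi_4+\xi_5+\xi_6\le g$, and \eqref{eq:ties} gives $\xi_2+\xi_3+\xi_7\le\sum_i\zeta_i+O(\delta\ell)$.
\item If $\theta_0-D/12\in I$, then $\zeta_i\ge\xi_iD/12$ for all $i$, so $\sum_i\xi_i\le12g/D$. Moreover $\zeta_2+\zeta_3+\zeta_4+\zeta_7\le g$, and \eqref{eq:ties} gives $\zeta_1+\zeta_5+\zeta_6\le\sum_i\xi_i+O(\delta\ell)$.
\end{itemize}
In both cases $\ell\le O(g/D)+O(\delta\ell)$, so $g=\Omega(D\ell)$. As $\tilde\alpha\le2\ell$, \eqref{eq:g} yields
\begin{equation}\label{eq:col}
 \tilde\beta/\tilde\alpha\ge\tfrac14+\Omega(D)-O(\delta).
\end{equation}

\emph{Matrix searching.} By \eqref{eq:row} and \eqref{eq:col},
\[ \beta/\alpha+\tilde\beta/\tilde\alpha-F/W\ge\Omega(D)-O(\eta D)>0 \]
if $\eta$ is small enough. So the mixed derivative \eqref{eq:mixed} is positive. Integrating it shows that
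\[ F(\nu,\mu)+F(\nu',\mu')>F(\nu,\mu')+F(\nu',\mu) \]
whenever $\nu'$ is the third survivor after $\nu$ and $\mu'$ is the third after $\mu$. Split the survivors of each group by their positions modulo $3$. Each of the nine resulting matrices is inverse Monge, hence totally monotone. Its row maxima can be found in time linear in its number of rows and columns~\cite{SMAWK}.
\end{proof}

\subsection{Decomposition into blocks}

Suppose that each row $\nu$ comes with an interval $I_\nu\subseteq L_\nu$, possibly empty. Say that $\nu$ \emph{meets} a column $\mu$ if $\theta(\nu,\mu)\in I_\nu\cap L_\mu$.

\begin{lemma}\label{lem:meet}
The maximum of $F$ over all pairs that meet can be found in $O(m\log^2m)$ time, where $m=|A|+|Z|$.
\end{lemma}
\begin{proof}
We follow the hereditary segment tree construction~\cite{CEGS}. Build a segment tree on the intervals $I_\nu$ and $L_\mu$. A notch is \emph{long} at the nodes that store its interval, and \emph{present} at these nodes and their ancestors. It is present at $O(\log m)$ nodes. If a pair meets at $\theta$, then at some node whose range contains $\theta$, one member is long and the other is present. We describe the case of long columns; the other is symmetric.

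At a node with $m'$ present notches, list the long columns in staircase order. Recall that $\theta(\nu,\mu)\le\phi$ if and only if $x(r)-y(t)\ge x(l)-y(b)$ in frame $\phi$. So the long columns that a row meets within the range of the node form a contiguous sublist, found by two binary searches. Split each sublist into $O(\log m)$ canonical sublists of a balanced tree. A canonical sublist and the rows using it form a block. The blocks at this node have $O(m'\log m)$ rows and columns in total.

To sort the blocks, scan the long columns, and keep the rows whose sublists contain the current column in a search tree ordered by $\prec$. When a row enters the tree, also insert it into a master list, directly after its predecessor in the tree, or at the front if it has none. The master list orders the rows of every block of the node correctly. By Lemma~\ref{lem:block}, the node takes $O(m'\log m)$ time, and summing over the nodes proves the lemma.
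\end{proof}

\section{Computing a Largest Empty Square}\label{sec:les}

Let $B(\theta)$ be the bounding box of $P$ in frame $\theta$. Bae and Yoon consider two ways of excluding arbitrarily large squares.
\begin{description}
\item[Problem 1.] Find a largest empty square with at least three pinned sides.
\item[Problem 2.] Over all $\theta$, find a largest empty square that is axis-parallel in frame $\theta$ and lies in $B(\theta)$.
\end{description}
In Problem~1 we may ask for two opposite pinned sides instead, since such a square can slide until a third side is pinned. We treat both problems together. Let $f(\theta)$ be the optimal side length in frame $\theta$, and let $\rho^*=\max f$. By compactness, $f$ is upper semicontinuous. For one given $\theta$, an optimal square is obtained from the $L_\infty$ Voronoi diagram in $O(n\log n)$ time; see~\cite{BY}.

\subsection{Critical squares}

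Each corner of a square is the apex of an open quadrant containing its interior. Call the square \emph{trapped} if all four of these quadrants meet $P$. The empty squares of the same orientation that contain a trapped square have bounded size. A largest one has two opposite pinned sides, as otherwise two adjacent sides are unpinned and it could grow. So in Problem~1, a trapped empty square in frame $\theta$ has side at most $f(\theta)$.

\begin{lemma}\label{lem:critical}
In $O(n\log n)$ time one can find a feasible square, of side $\rho_0$, such that $f$ takes every value $\rho\in(\rho_0,\rho^*)$.
\end{lemma}
\begin{proof}
The set $\{f\ge\rho\}$ is closed. It suffices to choose $\rho_0\ge f(0)$ so that $\{f>\rho\}$ is open for all $\rho>\rho_0$, because the two sets must then differ. In Problem~2, a feasible square stays feasible when slightly shrunk and rotated, so $\rho_0=f(0)$ works.

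In Problem~1, cover $[0,2\pi]$ by $O(1)$ short intervals and compute all notches $(t,r)$ of $P$. The square with its top-right corner at the apex and side $\max\{x(r-t),y(t-r)\}$ is feasible. Both terms are monotone while the notch is alive, so the side is largest at an end of its interval. Let $\rho_0$ be the maximum of these values and $f(0)$.

Consider a feasible square that is not trapped. Up to symmetry, the quadrant at its top-right corner avoids $P$, and its top and bottom sides are pinned by $t$ and $b$. Then $b$ is its bottom-right corner. The two rays bounding the quadrant have at most three incidences with $P$; otherwise the smallest square at that corner containing these points would have five contact pairs. Hence $(t,b)$ becomes a notch after an arbitrarily small rotation in a suitable direction, and the side is at most $\rho_0$. So every feasible square of side greater than $\rho_0$ is trapped. It stays empty and trapped when slightly shrunk and rotated, so $\{f>\rho\}$ is open.
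\end{proof}

Call $\rho$ \emph{generic} if, in every frame where two points of $P$ differ by $\rho$ in a coordinate, no two points share a coordinate. Only finitely many values are not generic. The next two subsections prove the following.

\begin{lemma}\label{lem:decision}
There is an $O(n\log^2n)$-time procedure that accepts every generic $\rho\in(\rho_0,\rho^*)$ and rejects every $\rho>\rho^*$.
\end{lemma}

\subsection{Windows}

Scale so that $1\le\rho\le1+\eps$. A \emph{window} is an orthonormal coordinate system of either handedness, with its frames $\theta\in J=[-\eps,\eps]$. Its \emph{local} points are the points of $P$ within distance $1$ of its origin. Their coordinates in these frames are within $\eps$ of $(x_0,y_0)$. A square of side $\rho$ in a frame $\theta\in J$ is \emph{near} if the coordinates of its center are at most $\kappa/2$ in absolute value. It is \emph{central} if they are at most $\eps$ in absolute value and $|\theta|<\eps$. Only local points can lie in a near square.

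Cover the $x$-coordinates of $P$ greedily by disjoint unit intervals, and do the same for the $y$-coordinates. Around each product cell that meets $P$, choose a sufficiently fine set of $O(1)$ origins and directions. This takes $O(n\log n)$ time and gives $O(n)$ windows with $O(n)$ local points in total. Every square of side $\rho$ with a pinned side is central in some window, for each of the eight ways of naming its sides.

Fix a window with $m$ local points. Let $A_u$ be the set of points with $x_0$ and $y_0$ both within $u\kappa$ of $\frac12$, and define $Z_u$ likewise with $-\frac12$. Put $A=A_1$ and $Z=Z_1$. Split the other local points into $U$, those with $y_0\ge x_0$, and $V$, the rest. A near square $[x^-,x^+]\times[y^-,y^+]$ is empty if and only if
\begin{equation}\label{eq:quad}
\begin{aligned}
 &A\text{ avoids }\{x<x^+,\ y<y^+\}, &\qquad &U\text{ avoids }\{x>x^-,\ y<y^+\},\\
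 &Z\text{ avoids }\{x>x^-,\ y>y^-\}, & &V\text{ avoids }\{x<x^+,\ y>y^-\}.
\end{aligned}
\end{equation}
This is clear for $A$ and $Z$. A point of $U$ in its quadrant has $-\frac12-\kappa<x_0\le y_0<\frac12+\kappa$. As it is in neither $A$ nor $Z$, it has $x_0<\frac12-\kappa$ and $y_0>-\frac12+\kappa$, so it is inside the square. The case of $V$ is symmetric.

We apply Lemma~\ref{lem:stairs} to the four sets. Given $b$ and $\theta$, consider the near squares whose bottom side lies on the horizontal line through $b$. By \eqref{eq:quad}, the empty ones form an interval of positions, found by four staircase searches. A \emph{probe} at $(t,b,\theta)$ computes this interval. In Problem~1 it accepts if one of these empty squares has $t$ on its top side and $b$ on its bottom side. In Problem~2 it ignores $t$ and accepts if one of them lies in $B(\theta)$. A probe takes $O(\log n)$ time and accepts only if $\rho\le\rho^*$.

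Let $K_b(\theta)$ be the quadrant $\{x>x(b),\ y<y(b)+\rho\}$.

\begin{lemma}\label{lem:threshold}
Let $N$ be a set of local points. Suppose that each $q\in N$ that lies in $K_b(\theta)$ for some $\theta\in J$ satisfies $y(q)>y(b)$ throughout $J$. Then the angles at which $K_b(\theta)$ avoids $N$ form a closed initial part of $J$, possibly empty. Given the staircases of $N$, one can find its last angle $\tau(b,N)$, and a point entering $K_b$ there if $\tau(b,N)<\eps$, in $O(\log^2m)$ time. Only $O(\log m)$ comparisons involve $\rho$.
\end{lemma}
\begin{proof}
Once $q\in K_b(\theta)$, the value $x(q-b)$ increases and $y(q-b)$ decreases, so $q$ stays in $K_b$. To test a given angle, find the first point $q$ with $x(q)>x(b)$ on the lower-right staircase of $N$, and compare $y(q-b)$ with $\rho$. With $O(\log m)$ tests, locate $\tau$ among the changes of the staircase. Then search the staircase for the point $q$ that belongs to the angles just after $\tau$. A comparison of $x(q)$ with $x(b)$ changes its outcome at most once in $J$, so one test resolves it. We end with an interval on which $q$ is fixed. Now $\tau$ is the left end of this interval or the solution of $y(q-b)=\rho$ in it.
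\end{proof}

Call $p\in A_{1/3}$ \emph{$U$-clear} at $\theta$ if $U$ avoids $\{x>x(p)-\rho,\ y<y(p)\}$. Call it \emph{$V$-clear} if $V$ avoids $\{x<x(p),\ y>y(p)-\rho\}$. These are the conditions \eqref{eq:quad} for the near square with top-right corner $p$. A point of $U$ that violates the first has $x_0<\frac12-\kappa$, so it stays to the left of $p$ throughout $J$. Similarly, a violating point of $V$ stays below $p$. By reflected versions of Lemma~\ref{lem:threshold}, each property holds on an interval of angles, which we can compute.

Among the points of $A_{1/4}$ that lie on the staircase of $A$ at $\theta$, take the lowest one that is not $U$-clear and the lowest one that is $V$-clear. These at most two points are \emph{extreme} at $\theta$. The extreme points of $Z$ are defined by turning the window by $\pi$.

A notch $\nu=(t,r)$ of $A$ with $t,r\in A_{1/3}$ is \emph{safe} at $\theta\in L_\nu$ if
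\begin{itemize}
\item $t$ is $U$-clear and $r$ is $V$-clear, and
\item $Z$ has a point with $x\le x(r)-\rho$ and a point with $y\le y(t)-\rho$.
\end{itemize}
For $z\in Z$, the function $x(r-z)$ is strictly increasing on $J$ and $y(t-z)$ is strictly decreasing. So the second item holds on an interval, found by binary search on the convex hull of $Z$. Thus $\nu$ is safe on an interval $I_\nu$. Put
\[ G_\nu(\theta)=\min_{z\in Z}\max\{x(r-z),\,y(t-z)\}. \]

\begin{lemma}\label{lem:safe}
One can decide in $O(m\log^2m)$ time whether $\sup_{I_\nu}G_\nu\ge\rho$ for some $\nu$. If so, then $\rho\le\rho^*$.
\end{lemma}
\begin{proof}
Let $\theta\in I_\nu$. The square of side $\rho$ with its top-right corner at the apex of $\nu$ is near, lies in $B(\theta)$, and has no point of $A\cup U\cup V$ in its interior. So the square of side $\min\{\rho,G_\nu(\theta)\}=1-O(\kappa)$ with the same corner is empty and lies in $B(\theta)$. It is trapped by $t$, $r$, and any point of $Z$. This proves the second claim.

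We evaluate $G_\nu$ at both ends of $I_\nu$ by binary search on the staircase of $-Z$. Suppose that the supremum is instead attained at an interior angle $\theta$, and consider the square of side $G_\nu(\theta)$ at the apex. As $G_\nu$ does not increase after $\theta$, some $b\in Z$ has $y(t-b)=G_\nu(\theta)>x(r-b)$. Looking before $\theta$, we likewise find $l\in Z$ with $x(r-l)=G_\nu(\theta)>y(t-l)$. Choose $b$ rightmost and $l$ highest. Then $\mu=(-b,-l)$ is a column alive at $\theta=\theta(\nu,\mu)$, so $\nu$ meets $\mu$. Conversely, whenever $\nu$ meets $\mu$ we have $G_\nu(\theta(\nu,\mu))=F(\nu,\mu)$. So Lemma~\ref{lem:meet} covers the interior angles.
\end{proof}

\subsection{The decision procedure}

Let $C$ be the set of local points with $y_0\ge0$ and $x_0<\frac12-\frac\kappa4$. In every window, and in its copy turned by $\pi$, we do the following.
\begin{enumerate}[(1)]
\item For each local $b$ with $y_0(b)\le-\frac14$ and each $N\in\{C,A\}$, compute $\tau(b,N)$ and the entering point $t$. Probe $(t,b,\tau(b,N))$.
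\item Sort the angles at which a point starts or stops being minimal, $U$-clear, or $V$-clear, for both corners. Extreme points change only at these $O(m)$ angles. A sweep therefore lists the $O(m)$ pairs $t\in A$, $b\in Z$ that are extreme at a common angle. For each pair, probe the unique solution in $J$ of $y(t-b)=\rho$, if there is one.
\item Accept if the test of Lemma~\ref{lem:safe} succeeds.
\end{enumerate}
These steps take $O(n\log^2n)$ time in total and accept only if $\rho\le\rho^*$.

\begin{lemma}\label{lem:complete}
If $\rho$ is generic and some feasible square $S$ of side $\rho$ has two opposite pinned sides, then one of Steps (1)--(3) accepts.
\end{lemma}
\begin{proof}
Choose a window in which $S=[x^-,x^+]\times[y^-,y^+]$ is central, in frame $\theta$, with $t$ on its top side, $b$ on its bottom side, and $x(t)>x(b)$. No two points share a coordinate at $\theta$. So $t$ is the only point above $b$ that enters $K_b$ at this angle.

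All points of $C$ have $x<x^+$ and $y>y^-$, so $K_b(\theta)$ avoids $C$. If $t\notin A_{1/4}$, then $t\in C$, so $\theta=\tau(b,C)$ and Step~(1) accepts. By symmetry, we may thus assume that $t\in A_{1/4}$ and $b\in Z_{1/4}$. If no point of $A$ is lower than $t$, then $\theta=\tau(b,A)$ and Step~(1) accepts again. The same holds if no point of $Z$ is higher than $b$. If both $t$ and $b$ are extreme, then Step~(2) accepts.

In the remaining case we may assume that $t$ is not extreme and that some $z\in Z$ is higher than $b$. By \eqref{eq:quad}, we have $x(z)\le x^-$, and $t$ is minimal in $A$ and $V$-clear. Every point of $A_{1/4}$ lower than $t$ has $x\ge x^+$ and is therefore $U$-clear. As $t$ is not extreme, $t$ is $U$-clear too. For the same reason, some $V$-clear point $p\in A_{1/4}$ lies below $t$ on the staircase.

Let $r$ be the successor of $t$ on the staircase. It lies in the rectangle spanned by $t$ and $p$. Hence $r\in A_{1/3}$, and $r$ is $V$-clear because its quadrant is contained in that of $p$. Since $x(r)\ge x^+$, the points $z$ and $b$ show that $\nu=(t,r)$ is safe. The square of side $\rho$ at its apex is a translate of $S$ to the right, so its interior avoids $Z$ by \eqref{eq:quad}. Thus $G_\nu(\theta)\ge\rho$, and Step~(3) accepts.
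\end{proof}

Lemmas~\ref{lem:critical} and~\ref{lem:complete} prove Lemma~\ref{lem:decision} for Problem~1. For Problem~2, let $S$ be optimal in a frame $\theta$ with $f(\theta)=\rho$. As $S$ cannot grow, it has two opposite sides, say the top and the bottom, each of which is pinned or lies on the boundary of $B(\theta)$. Lemma~\ref{lem:complete} applies if both are pinned. We add one step for each of the other two cases.

\paragraph*{Exactly one of the two sides is pinned.}
Say $b$ pins the bottom side. Some convex hull vertex $a$ of $P$ lies on the line of the top side, say to the left of $S$. Take a window in which $S$ is central. Let $H$ be the chain of hull vertices with $x_0<0$, so that $a\in H$. As above, $\theta\le\tau:=\tau(b,C)$, and Step~(1) accepts if $\theta=\tau$.

Suppose that $q\in H$ satisfies $y(q-b)=\rho$ at an angle $\phi\in[-\eps,\tau)$. If $x(q)\ge x(b)$, then $q$ is local, belongs to $C$, and lies in $K_b$ just after $\phi$. This is impossible, so $y(q-b)$ has positive derivative at $\phi$. Hence, if $\theta<\tau$, the function $\max_{q\in H}y(q-b)-\rho$ is negative on $[-\eps,\theta)$ and positive on $(\theta,\tau)$. A binary search over the edge directions of the convex hull of $H$ then finds $\theta$ in $O(\log n)$ time. We run this search for every $b$ of Step~(1) and probe the result.

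\paragraph*{Neither side is pinned.}
Then $B(\theta)$ has height $\rho$, and an empty vertical strip of width $\rho$ splits $P$ into two nonempty parts. Conversely, these two conditions give a feasible square of side $\rho$. Cover the angles by $O(1)$ intervals of length $\eps$. In each, let $\phi$ minimize the height of the bounding box, and skip the interval if this height exceeds $2$. For $\theta$ in the interval and $p,q\in P$,
\[ |x_\theta(p-q)-x_\phi(p-q)\cos(\theta-\phi)|\le2\eps . \]
So the split occurs at a gap of length more than $\frac12$ in the $x_\phi$-order. Moreover, the widest strip for that split is determined by the points whose $x_\phi$-coordinates are within $1$ of the gap. Each point is that close to $O(1)$ such gaps. From the convex hulls of these points we obtain all strip widths as functions of $\theta$, with $O(n)$ sinusoidal pieces in total. The angles at which some width is at least $\rho$ thus form $O(n)$ intervals. The height of $B(\theta)$ equals $\rho$ at $O(n)$ angles. We sort, and accept if one of these angles lies in one of the intervals.

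\medskip
Both additional steps take $O(n\log n)$ time and accept only if $\rho\le\rho^*$. This completes the proof of Lemma~\ref{lem:decision}.

\subsection{Optimization}

\begin{theorem}\label{thm:les}
For $n$ points in general position in the plane, a largest empty square in arbitrary orientation, in the sense of either Problem~1 or Problem~2, can be computed deterministically in $O(n\log^3n)$ time.
\end{theorem}
\begin{proof}
Every comparison of the decision procedure that involves $\rho$ is an algebraic condition of constant complexity. It reduces to $O(1)$ comparisons of $\rho$ with computable numbers. So we can run the procedure for a value infinitesimally smaller than a given $c>\rho_0$. Such a value is generic. This gives an \emph{oracle} that decides whether $c\le\rho^*$ in $O(n\log^2n)$ time.

Some distance between two points of $P$ lies in $[\rho^*,4\rho^*]$. In Problem~1, take the points on two opposite sides. In Problem~2, suppose otherwise, and let $pq$ be a diameter of $P$. Then $|pq|\ge\rho^*$, and so $|pq|>4\rho^*$. Consider the square of side $2\rho^*$ whose diagonal lies on $pq$ and starts at distance $\rho^*$ from $p$. It is empty and lies in the bounding box for its frame, a contradiction.

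A well-separated pair decomposition~\cite{CaK} gives, in $O(n\log n)$ time, $O(n)$ numbers that approximate every distance within a factor $2$. Multiply each by $O(1)$ suitable powers of $1+\eps$, and do a binary search with the oracle. After scaling, we then know that $1\le\rho^*<1+\eps$. This fixes the windows.

We now use parametric search~\cite{Meg}: we simulate the procedure at a value infinitesimally larger than $\rho^*$, and resolve its comparisons by the oracle. The staircases do not depend on $\rho$. Once the blocks are known, neither the order $\prec$ nor Lemma~\ref{lem:block} involves $\rho$, since they use only the intervals $L_\nu$ and $L_\mu$. The comparisons that do involve $\rho$ fall into $O(1)$ phases. Each phase sorts $O(n)$ angles in total, or consists of $O(n\log n)$ independent searches with $O(\log n)$ such comparisons each. Cole's technique~\cite{Cole} carries out a phase of either kind with $O(\log n)$ oracle calls and $O(n\log^2n)$ further time. So the simulation takes $O(n\log^3n)$ time.

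Let $c$ be the largest number found to be at most $\rho^*$, including $\rho_0$ and $1$. The simulated run rejects, and it is also the run for every $\rho\in(c,\rho^*)$. By Lemma~\ref{lem:decision} this interval is empty, so $c=\rho^*$.

If $\rho^*=\rho_0$, then Lemma~\ref{lem:critical} provides an optimal square. Otherwise the oracle for $c=\rho^*$ accepts, and yields an angle $\theta(\rho)$, algebraic of constant complexity in $\rho$, with $f(\theta(\rho))\ge\rho$. By upper semicontinuity, its limit as $\rho\to\rho^*$ is an optimal orientation. One Voronoi diagram in that orientation gives the square.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{SMAWK} A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2:195--208, 1987.

\bibitem{AS} A.~Aggarwal and S.~Suri. Fast algorithms for computing the largest empty rectangle. In \emph{Proc. 3rd SoCG}, pages 278--290, 1987.

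\bibitem{AOSU} C.~Alegr\'ia-Galicia, D.~Orden, C.~Seara, and J.~Urrutia. Efficient computation of minimum-area rectilinear convex hull under rotation and generalizations. arXiv:1710.10888.

\bibitem{Avis} D.~Avis, B.~Beresford-Smith, L.~Devroye, H.~ElGindy, E.~Gu\'evremont, F.~Hurtado, and B.~Zhu. Unoriented $\Theta$-maxima in the plane: complexity and algorithms. \emph{SIAM J. Comput.}, 28:278--296, 1998.

\bibitem{Bae} S.~W. Bae. On the minimum-area rectangular and square annulus problem. arXiv:1904.06832.

\bibitem{BY} S.~W. Bae and S.~D. Yoon. Empty squares in arbitrary orientation among points. In \emph{Proc. 36th SoCG}, pages 13:1--13:17, 2020. arXiv:1911.12988.

\bibitem{CaK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42:67--90, 1995.

\bibitem{CH} T.~M. Chan and I.~M. Hair. Convex polygon containment: improving quadratic to near linear time. In \emph{Proc. 40th SoCG}, 2024. arXiv:2403.13292.

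\bibitem{CEGS} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas, and M.~Sharir. Algorithms for bichromatic line-segment problems and polyhedral terrains. \emph{Algorithmica}, 11:116--132, 1994.

\bibitem{CK} L.~P. Chew and K.~Kedem. A convex polygon among polygonal obstacles: placement and high-clearance motion. \emph{Comput. Geom.}, 3:59--89, 1993.

\bibitem{Cole} R.~Cole. Slowing down sorting networks to obtain faster sorting algorithms. \emph{J. ACM}, 34:200--208, 1987.

\bibitem{DB} J.~M. D\'iaz-B\'a\~nez, M.~A. L\'opez, M.~Mora, C.~Seara, and I.~Ventura. Fitting a two-joint orthogonal chain to a point set. \emph{Comput. Geom.}, 44:135--147, 2011.

\bibitem{ELA} T.~Eom, S.~Lee, and H.-K. Ahn. Largest similar copies of convex polygons amidst polygonal obstacles. arXiv:2012.06978.

\bibitem{Eri} J.~Erickson. Dense point sets have sparse Delaunay triangulations. \emph{Discrete Comput. Geom.}, 33:83--115, 2005.

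\bibitem{KN} M.~K\"unnemann and A.~Nusser. Polygon placement revisited: (degree of freedom + 1)-SUM hardness and an improvement via offline dynamic rectangle union. In \emph{Proc. SODA}, 2022. arXiv:2111.02544.

\bibitem{Meg} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30:852--865, 1983.

\bibitem{SaT} N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Commun. ACM}, 29:669--679, 1986.

\bibitem{ST} M.~Sharir and S.~Toledo. Extremal polygon containment problems. \emph{Comput. Geom.}, 4:99--118, 1994.

\end{thebibliography}

\end{document}
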